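\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\PP{{\cal P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\pu{\pi_{\rm u}}
\newcommand\Km{K_4^{(3)-}}

\begin{document}
\title{Uniform Tur\'an density of triangulated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uniform Tur\'an density of a hypergraph $F$, introduced by Erd\H{o}s and S\'os, is the density threshold that forces a copy of $F$ in hypergraphs that are dense on every linear-size set of vertices.
Several of the main exact results on this parameter concern triangulated surfaces:
tight cycles are annuli and M\"obius strips, $\Km$ is a disc, and $K_4^{(3)}$ is a sphere.

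We determine the uniform Tur\'an density of every triangulation of a closed orientable surface that has even degrees and no short non-contractible cycle.
The answer depends only on the holonomy of the triangulation, which is a subgroup of $S_3$.
It is $0$ if the holonomy is trivial, $4/27$ if it has order three, and $1/4$ otherwise.
We also show that sufficiently fine triangulations with a prescribed non-empty set of vertices of odd degree have uniform Tur\'an density $1/4$,
and that attaching long tight paths to an arbitrary hypergraph does not change its uniform Tur\'an density when this density is at least $1/4$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Tur\'an density of a hypergraph $F$ is the largest edge density that large $F$-free hypergraphs can have.
For graphs, it is determined by the chromatic number.
No such formula is known for $3$-uniform hypergraphs, and the value is open already for the tetrahedron $K_4^{(3)}$.
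The best known constructions usually have large independent sets, and Erd\H{o}s and S\'os~\cite{ErdS82} asked what happens when sparse parts are not allowed.
The \emph{uniform Tur\'an density} $\pu(F)$ is the supremum of all $d$ with the following property:
for every $\varepsilon>0$, there are $F$-free hypergraphs with an arbitrarily large number $n$ of vertices in which every set of at least $\varepsilon n$ vertices has edge density at least $d$.
All hypergraphs in this paper are $3$-uniform, and we refer to the survey~\cite{Rei20} for background.

Glebov, Kr\'al' and Volec~\cite{GleKV16} and Reiher, R\"odl and Schacht~\cite{ReiRS18a} proved that $\pu(\Km)=1/4$, where $\Km$ is the tetrahedron without one edge.
Buci\'c, Cooper, Kr\'al', Mohr and Munh\'a Correia~\cite{BucCKMM23} showed that a tight cycle of length $\ell\ge5$ has uniform Tur\'an density $4/27$, unless $\ell$ is divisible by three, when the density is zero.
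Lamaison~\cite{Lam24} then reduced the computation of $\pu(F)$ to a problem on so-called palettes.
His theorem led to the solution for large stars~\cite{LamW24} and to two computer-assisted proofs that $\pu(K_4^{(3)})=1/2$, one by Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KieKLLSW26} and one by Buci\'c~\cite{Buc26}.
Buci\'c also noted that the icosahedron has uniform Tur\'an density $1/2$.

Except for large stars, each of these hypergraphs is the set of faces of a triangulated surface.
We look for a rule that gives the density of a general triangulation, and we find one for triangulations that are fine enough.
To state it, take a face of a triangulation and label its vertices by $1$, $2$ and $3$.
When we cross into a neighboring face, the two shared vertices keep their labels and the new vertex receives the remaining one.
A closed sequence of such moves permutes the labels of the initial face.
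The permutations obtained in this way form a subgroup of $S_3$, the \emph{holonomy} of the triangulation.
A triangulation is \emph{Eulerian} if every vertex has even degree.

\begin{theorem}
\label{thm:euler}
For every closed orientable surface $S$, there exists $w$ such that the following holds.
If $F$ is an Eulerian triangulation of $S$ with no non-contractible cycle of length less than $w$, then the uniform Tur\'an density of $F$
\begin{itemize}
\item is equal to $0$ if the holonomy of $F$ is trivial,
\item is equal to $4/27$ if the holonomy of $F$ has order three, and
\item is equal to $1/4$ otherwise.
\end{itemize}
\end{theorem}

Going around a vertex of odd degree produces a transposition.
The same rule therefore predicts the value $1/4$ for triangulations that are not Eulerian, and this is correct for fine triangulations.

\begin{theorem}
\label{thm:odd}
Let $S$ be a closed orientable surface with a fixed metric and let $B\subseteq S$ be finite and non-empty.
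There exists $\varepsilon>0$ such that the following holds.
If $F$ is a triangulation of $S$ whose faces have diameter at most $\varepsilon$ and whose set of vertices of odd degree is $B$, then $\pu(F)=1/4$.
\end{theorem}

For example, take any triangulation of a closed orientable surface that is not Eulerian and divide each face into $m^2$ triangles in the standard way.
The resulting hypergraph has uniform Tur\'an density $1/4$ for all large $m$.
The tetrahedron and the icosahedron show that some assumption of fineness is necessary.

Our last result applies to arbitrary hypergraphs.
An \emph{ear} of length $m$ attached to a hypergraph $F$ is a tight path $x_1,\ldots,x_{m+2}$, i.e., the $m$ edges $x_ix_{i+1}x_{i+2}$,
where $x_1\ne x_2$ and $x_{m+1}\ne x_{m+2}$ are vertices of $F$ and all other vertices are new and distinct.

\begin{theorem}
\label{thm:ears}
If $F'$ is obtained from a hypergraph $F$ by attaching any number of ears of length at least $540$, then $\pu(F)\le\pu(F')\le\max\{\pu(F),1/4\}$.
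\end{theorem}

The three theorems rest on one statement about palettes, Theorem~\ref{thm:walks}.
It says that above density $1/4$, there is a part of the palette in which any two labeled edges are joined by a walk of \emph{absolutely bounded} length.
The bound does not grow as the density approaches $1/4$, which is why we obtain exact values and not only limits.
Triangulations with holonomy $S_3$ have no homomorphism to $\Km$ or to a tight cycle of length at least five, so their densities do not follow by blowing up these hypergraphs.

Several ingredients come from earlier work.
The holonomy of a triangulation is a classical tool in coloring theory, see Fisk~\cite{Fis77} and Joswig~\cite{Jos02}.
Its use in Tur\'an problems follows the work of Kam\v{c}ev, Letzter and Pokrovskiy~\cite{KamLP24} and of Sankar~\cite{San24} on long tight cycles.
Uniform Tur\'an densities of tight cycles of higher uniformity are studied in~\cite{Cyc26}.
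Coloring a surface by cutting it along wide annuli is the method of Hutchinson~\cite{Hut95} and of Hutchinson, Richter and Seymour~\cite{HutRS02}.
In particular, the case of Theorem~\ref{thm:euler} with holonomy of order two can also be deduced from~\cite{Hut95} and $\pu(\Km)=1/4$.

We also say plainly what we do not achieve.
After the tetrahedron, the central problem in the area is whether $\pu(K_5^{(3)})=2/3$.
We were not able to settle it, and the results below give no new bound for it.
They also do not cover non-orientable surfaces or triangulations with many nearby vertices of odd degree.

The paper is organized as follows.
In Section~\ref{sec:prelim}, we fix notation and prove the lower bounds.
In Section~\ref{sec:walks}, we study walks in dense palettes.
In Section~\ref{sec:cut}, we cut a surface so that no holonomy remains, and in Section~\ref{sec:struct}, we show how to extend a homomorphism across the cuts.
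The three theorems are proven in Section~\ref{sec:main}.

\section{Notation and preliminary results}
\label{sec:prelim}

We write $[3]=\{1,2,3\}$, and $A_3$ for the subgroup of $S_3$ of order three.
A \emph{homomorphism} between hypergraphs is a map of vertices that sends edges to edges.

A \emph{palette} $\PP=(C,T)$ consists of a finite set $C$ of colors and a set $T\subseteq C^3$ of triples.
A hypergraph is \emph{$\PP$-colorable} if its vertices can be ordered and its pairs colored by a map $\varphi$ so that
$(\varphi(xy),\varphi(yz),\varphi(xz))\in T$ for every edge $xyz$ with $x<y<z$.
The \emph{density} of $\PP$ is $|T|/|C|^3$.
Its \emph{Lagrangian} $\lambda(\PP)$ is the maximum of $\sum_{(a,b,c)\in T}p_ap_bp_c$ over all probability distributions $p$ on $C$.
We use the following two results.

\begin{theorem}[Lamaison~\cite{Lam24}]
\label{thm:palette}
For every hypergraph $F$, the value $\pu(F)$ is the supremum of the densities of the palettes $\PP$ such that $F$ is not $\PP$-colorable.
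\end{theorem}

\begin{theorem}[\cite{GleKV16,ReiRS18a}]
\label{thm:broken}
It holds that $\pu(\Km)=1/4$.
\end{theorem}

Replacing a color by several copies does not change which hypergraphs are colorable, and it allows us to approximate any distribution on the colors by a uniform one.
Hence, $F$ is $\PP$-colorable whenever $\lambda(\PP)>\pu(F)$.

A \emph{flag} of a hypergraph $H$ is a bijection $e$ from $[3]$ to an edge of $H$.
A \emph{walk} of length $\ell$ is a sequence of flags $e_0,\ldots,e_\ell$ such that consecutive flags agree on at least two elements of $[3]$.
Consecutive flags may be equal, so a walk can always be made longer.
Walks divide the flags into \emph{components}.
The \emph{holonomy} at a flag $e$ is the set of all $\sigma\in S_3$ such that $e$ and $e\circ\sigma$ are in the same component.
Composing each flag of a walk with $\sigma$ yields another walk.
It follows that the holonomy is a subgroup of $S_3$ and that it is the same at all flags of a component.
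For a triangulation of a connected surface, it is the group from Section~\ref{sec:intro}, which is determined up to conjugation.

The lower bounds come from the constructions that are known to be extremal for $\Km$ and for tight cycles, see~\cite{Rei20,BucCKMM23}.

\begin{proposition}
\label{prop:lower}
Let $\Gamma$ be the holonomy at a flag of a hypergraph $F$.
If $\Gamma$ contains a transposition, then $\pu(F)\ge1/4$.
If $\Gamma$ contains $A_3$, then $\pu(F)\ge4/27$.
\end{proposition}

\begin{proof}
Suppose that $F$ is colorable by the palette with two colors and the triples $(1,1,2)$ and $(2,2,1)$, which has density $1/4$.
Orient each pair of color $1$ towards its larger vertex and each pair of color $2$ towards its smaller vertex.
Every edge becomes a directed triangle.
The property that $e(1)\to e(2)\to e(3)\to e(1)$ is preserved along walks, and it is switched by composing $e$ with a transposition.
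So, $\Gamma$ contains no transposition.

Suppose that $F$ is colorable by the palette with three colors and the triples $(a,3,c)$ with $a,c\in\{1,2\}$, which has density $4/27$.
If two edges share a pair of color $3$, then neither has its smallest vertex in this pair.
If they share a pair of another color, then the smaller vertex of the pair is the smallest vertex of both edges.
So, the index $i$ such that $e(i)$ is the smallest vertex of $e$ is constant along walks, and $\Gamma$ fixes this index.
Both claims now follow from Theorem~\ref{thm:palette}.
\end{proof}

The next lemma folds a $3$-partite hypergraph onto a walk.

\begin{lemma}
\label{lm:fold}
Let $e_0,\ldots,e_\ell$ be a walk in a hypergraph $H$, and let $G$ be a hypergraph with maps $\chi:V(G)\to[3]$ and $\rho:V(G)\to\{0,\ldots,\ell\}$.
Suppose that on every edge of $G$, the map $\chi$ is bijective and the values of $\rho$ differ by at most one.
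Then $v\mapsto e_{\rho(v)}(\chi(v))$ is a homomorphism from $G$ to $H$.
\end{lemma}

\begin{proof}
On an edge of $G$, the map $\rho$ takes only the values $r$ and $r+1$ for some $r$.
The flags $e_r$ and $e_{r+1}$ differ on at most one element of $[3]$, so the edge is sent to the image of $e_r$ or to the image of $e_{r+1}$.
\end{proof}

\section{Walks in dense palettes}
\label{sec:walks}

A palette is \emph{reduced} if any two of its colors, distinct or not, appear together in some triple.
Here, a color appears together with itself if it appears in a triple.
The first lemma is the palette version of a symmetrization argument of Frankl and R\"odl~\cite{FraR84}.

\begin{lemma}
\label{lm:reduced}
Every palette with at least one triple has a set of colors that induces a reduced palette with the same Lagrangian.
\end{lemma}

\begin{proof}
Among the distributions $p$ attaining the Lagrangian, choose one with the smallest support, and restrict the palette to this support.
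Suppose that two distinct colors $a$ and $b$ appear together in no triple.
Change their weights to $p_a+t$ and $p_b-t$, where $t\in[-p_a,p_b]$.
The objective function is the sum of a polynomial in $p_a+t$ and a polynomial in $p_b-t$, both with non-negative coefficients.
It is therefore convex in $t$ and attains its maximum at an end of the interval, which contradicts the choice of $p$.
If the support consists of a single color, then this color appears in a triple since the Lagrangian is positive.
\end{proof}

Fix a palette $\PP=(C,T)$.
Choose a coloring $\varphi$ of the pairs of rational numbers with the following \emph{extension property}:
for every finite $X\subseteq\QQ$, every map $\psi:X\to C$ and every non-empty open interval, the interval contains $z\notin X$ such that $\varphi(xz)=\psi(x)$ for all $x\in X$.
A random coloring has this property almost surely.
The \emph{type} of $x<y<z$ is the triple $(\varphi(xy),\varphi(yz),\varphi(xz))$.
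Let $H_\PP$ be the hypergraph on $\QQ$ whose edges are the $3$-element sets with type in $T$.

By the extension property, every finite $\PP$-colorable hypergraph is a subhypergraph of $H_\PP$.
Conversely, a hypergraph with a homomorphism to $H_\PP$ is $\PP$-colorable:
order its vertices according to their images, breaking ties arbitrarily, and give each pair contained in an edge the color of its image.

For the rest of the paper, we set $L=270$.

\begin{lemma}
\label{lm:short}
The following holds for every reduced palette $\PP$.
\begin{itemize}
\item[(i)] The increasing flags of two edges of $H_\PP$ of the same type are joined by a walk of length $10$.
\item[(ii)] For every flag $e$ and every edge of $H_\PP$, there is a walk of length $22$ from $e$ to a flag of this edge.
\item[(iii)] Any two flags in the same component of $H_\PP$ are joined by a walk of length $L$.
\end{itemize}
\end{lemma}

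\begin{proof}
We write a flag as the list of its three values.
Let $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$ be increasing flags of type $(a,b,c)$, and first assume that they are disjoint.
Choose $z$ larger than all six vertices such that $\varphi(x_1z)=\varphi(y_1z)=c$ and $\varphi(x_2z)=\varphi(y_2z)=b$.
Then choose $u$ smaller than all of them such that $\varphi(ux_2)=\varphi(uy_2)=a$ and $\varphi(uz)=c$.
The sequence
\[(x_1,x_2,x_3),\ (x_1,x_2,z),\ (u,x_2,z),\ (u,y_2,z),\ (y_1,y_2,z),\ (y_1,y_2,y_3)\]
is a walk of length $5$.
If the two flags are not disjoint, we pass through a third flag of the same type that is disjoint from both.
This proves (i).

Suppose that edges $g$ and $g'$ contain pairs of the same color.
By the extension property, the pair in $g$ is contained in an edge of the same type as $g'$.
So, by (i), every flag of $g$ is joined to a flag of $g'$ by a walk of length $11$.
Now let $g$ and $g'$ be arbitrary edges.
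Since $\PP$ is reduced, some edge shares a color with $g$ and also shares a color with $g'$.
This proves (ii).

To prove (iii), suppose that a shortest walk $e_0,\ldots,e_\ell$ between two flags has length $\ell\ge270$.
By (ii), each of the seven flags $e_0,e_{45},\ldots,e_{270}$ is joined by a walk of length $22$ to one of the six flags of a fixed edge.
Two of them are joined to the same flag, so they are joined to each other by a walk of length $44$.
This contradicts the minimality of $\ell$.
\end{proof}

We next show that small holonomy forces a palette to look like one of the two constructions from Proposition~\ref{prop:lower}.

\begin{lemma}
\label{lm:holonomy}
Let $\PP$ be a reduced palette and let $\Gamma$ be the holonomy at a flag of $H_\PP$.
If $\Gamma$ fixes an element of $[3]$, then $\lambda(\PP)\le4/27$.
If $\Gamma\subseteq A_3$, then $\lambda(\PP)\le1/4$.
\end{lemma}

\begin{proof}
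Let $K$ be the component containing the flag, and let $p$ be any distribution on the colors.
By Lemma~\ref{lm:short}(ii), every edge has a flag $e\in K$, and its flags in $K$ are exactly $e\circ\sigma$ for $\sigma\in\Gamma$.

Suppose that $\Gamma$ fixes $i\in[3]$.
Then the vertex $e(i)$ depends only on the edge, and we call it the \emph{special} vertex of the edge.
A pair contained in an edge is \emph{low} if its smaller vertex is special, \emph{high} if its larger vertex is special, and \emph{neutral} otherwise.
This does not depend on the edge containing the pair.
Indeed, a flag in $K$ of one such edge agrees on the pair with a flag of any other such edge, and the latter flag is also in $K$.

We claim that the kind of a pair depends only on its color.
Take two pairs of the same color.
By the extension property, they are contained in edges of the same type, in which they occupy the same position.
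By Lemma~\ref{lm:short}(i), the special vertices of these two edges also occupy the same position, and the claim follows.

Let $\alpha$, $\beta$ and $\nu$ be the total weights of the low, high and neutral colors.
According to whether the special vertex is the smallest, the middle or the largest one, a triple of $T$ is of the kind
(low, neutral, low), (high, low, neutral) or (neutral, high, high).
Hence,
\[\sum_{(a,b,c)\in T}p_ap_bp_c\le\nu(\alpha^2+\alpha\beta+\beta^2)\le\nu(1-\nu)^2\le\frac4{27}.\]

Suppose now that $\Gamma\subseteq A_3$.
Then the orientation $e(1)\to e(2)\to e(3)\to e(1)$ with $e\in K$ depends only on the edge.
As above, the direction of a pair does not depend on the edge containing it, and whether it points to the larger vertex depends only on its color.
Let $\alpha$ be the total weight of the colors that point to the larger vertex.
In every triple of $T$, the first two colors point the same way and the third points the other way.
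So, the objective function is at most $\alpha^2(1-\alpha)+\alpha(1-\alpha)^2=\alpha(1-\alpha)\le1/4$.
\end{proof}

\begin{theorem}
\label{thm:walks}
Let $\PP$ be a reduced palette.
\begin{itemize}
\item If $\lambda(\PP)>4/27$, then every flag $e$ of $H_\PP$ is joined to $e\circ\sigma$ by a walk of length $L$ for each $\sigma\in A_3$.
\item If $\lambda(\PP)>1/4$, then any two flags of $H_\PP$ are joined by a walk of length $L$.
\end{itemize}
\end{theorem}

\begin{proof}
A subgroup of $S_3$ that does not contain $A_3$ fixes an element of $[3]$.
So, by Lemma~\ref{lm:holonomy}, the holonomy at every flag contains $A_3$ in the first case and is equal to $S_3$ in the second.
In the second case, Lemma~\ref{lm:short}(ii) then shows that there is only one component.
Both claims follow from Lemma~\ref{lm:short}(iii).
\end{proof}

\section{Cutting surfaces}
\label{sec:cut}

All surfaces are connected, and all triangulations are simplicial.
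We identify a triangulation with the hypergraph of its faces.
From now on, the edges of a triangulation are those of its graph, and faces are closed subsets of the surface.

Let $F$ be a triangulation of a closed surface $S$, and let $B$ be its set of vertices of odd degree.
A \emph{local coloring} at a point $x\in S\setminus B$ assigns colors from $[3]$ to the vertices of the faces containing $x$, bijectively on each of these faces.
There are exactly six local colorings at $x$, and each of them restricts to a local coloring at all nearby points.
They form a six-sheeted covering of $S\setminus B$, whose \emph{monodromy} is a homomorphism $h:\pi_1(S\setminus B)\to S_3$, determined up to conjugation.
Every loop can be pushed off the vertices, so the image of $h$ is the holonomy of $F$.
A small loop around $p\in B$ is mapped to the transposition that fixes the color of $p$.

A \emph{coloring} of an open set $R\subseteq S\setminus B$ is a continuous choice of a local coloring at each of its points.
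It gives a color $\chi(v)$ to every vertex $v\in R$, and $\chi$ is bijective on every face contained in $R$.
A connected open set has a coloring if and only if $h$ is trivial on all its loops, and any two of its colorings differ by a permutation of $[3]$.

The next lemma is purely topological.
It is in the spirit of the known normal forms for branched coverings and for group actions on surfaces, see e.g.~\cite{Edm83}, and we give a direct proof.

\begin{lemma}
\label{lm:cut}
Let $S$ be a closed orientable surface, let $B\subseteq S$ be finite, and let $h:\pi_1(S\setminus B)\to S_3$ be a homomorphism that maps the small loops around the points of $B$ to transpositions.
There exists a system of pairwise disjoint simple arcs and simple closed curves such that
\begin{itemize}
\item the ends of the arcs are exactly the points of $B$, and the system meets $B$ only in these ends,
\item the complement $R$ of the system is connected, and
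\item $h$ is trivial on all loops in $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q\in\{2,3\}$.
A non-zero element of $H_1(S;\ZZ_q)$ has an integer lift with all coordinates in $\{0,\pm1\}$.
This lift is primitive, so it is represented by a non-separating simple closed curve~\cite[Proposition 6.2]{FarM12}.
By duality, we obtain the following.
\begin{itemize}
\item[($*$)] Every non-zero homomorphism $H_1(S)\to\ZZ_q$ is the intersection number modulo $q$ with a non-separating simple closed curve.
The curve can be chosen to avoid any given finite family of disjoint closed discs.
\end{itemize}

\emph{The case $B=\emptyset$.}
If the image of $h$ is contained in $A_3$, we use ($*$) with $q=3$, or the empty system if $h$ is trivial.
Otherwise, apply ($*$) with $q=2$ to the sign of $h$, and let $\gamma$ be the resulting curve.
On $S\setminus\gamma$, the homomorphism $h$ takes values in $A_3$.
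Consider the two copies of $\gamma$ pushed off to either side, oriented in parallel.
They are homologous in $S\setminus\gamma$, so $h$ has the same value $x\in A_3$ on both.
In $S$, they are conjugate by a loop that crosses $\gamma$ once, and this loop is mapped to a transposition.
Hence, $x=x^{-1}$, so $x$ is trivial.
Cut $S$ along $\gamma$ and cap the two boundary components with discs.
The restriction of $h$ extends to the resulting closed surface.
If this extension is non-trivial, then ($*$) with $q=3$ gives a second curve that avoids the two discs.

\emph{The case $B\ne\emptyset$.}
The small loops around the points of $B$ sum to zero in homology, so $|B|$ is even.
Pair up the points of $B$ by disjoint simple arcs.
The sign of $h$ differs from the intersection number modulo $2$ with these arcs by a homomorphism $H_1(S)\to\ZZ_2$.
If this homomorphism is non-zero, represent it using ($*$) by a curve disjoint from the arcs, and merge this curve with one of the arcs along a band.
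We may thus assume that the sign of $h$ is the intersection number modulo $2$ with the arcs.
In particular, $h$ takes values in $A_3$ on the complement of the arcs.

Call an arc \emph{charged} if $h$ is non-trivial on the boundary of a small disc around it.
Among all systems of arcs with the above property, choose one with the fewest charged arcs.
The boundaries of the small discs sum to zero in the homology of the complement, so there cannot be exactly one charged arc.

Suppose that there are two charged arcs, and take a disc $D$ that contains them and avoids all other arcs.
Join a base point in $D$ to the four ends by simple paths in $D$ that meet only in the base point.
Each path determines a loop around its end, and so a transposition.
Since $S_3$ has only three transpositions, two of the four are equal.
The union of the corresponding two paths is an arc that is not charged.
Join the remaining two ends by an arc in $D$ disjoint from it, and replace the two original arcs with the two new ones.
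The old and the new arcs together form a cycle modulo $2$ in $D$, so the intersection numbers modulo $2$ do not change.
The number of charged arcs has decreased, which is a contradiction.

So, no arc is charged, and the restriction of $h$ to the complement of the small discs extends to a homomorphism $H_1(S)\to A_3$.
If it is non-trivial, we add the curve given by ($*$) with $q=3$.
\end{proof}

\section{Structural results}
\label{sec:struct}

Throughout this section, $F$ is a triangulation of a closed orientable surface $S$, and $B$ is its set of vertices of odd degree.

\subsection{Crossing a closed curve}

Let $\gamma$ be a simple closed curve, and let $N\subseteq S\setminus B$ be an open annulus with core $\gamma$.
We call the two components of $N\setminus\gamma$ the \emph{lower} and the \emph{upper} side.
Let $\rho$ map the vertices in $N$ to $\{0,\ldots,L\}$.
A vertex $v\in N$ is \emph{inactive} if it is on the lower side and $\rho(v)=0$, or if it is on the upper side and $\rho(v)=L$.
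The other vertices in $N$ are \emph{active}.
The pair $(N,\rho)$ is a \emph{collar} of $\gamma$ if
\begin{itemize}
\item the values of $\rho$ differ by at most one on every face contained in $N$, and
\item every face that meets $\gamma$ or contains an active vertex is contained in $N$.
\end{itemize}

\begin{lemma}
\label{lm:glue}
Consider finitely many simple closed curves with collars whose annuli are pairwise disjoint.
Let $f_0$ map the vertices of $F$ that are not on the curves to the vertices of a hypergraph $H$, so that every face disjoint from the curves is sent to an edge.
Suppose that each of the annuli $N$ has a coloring $\chi_N$, and that $H$ has flags $e^-$ and $e^+$ joined by a walk of length $L$ such that
$f_0=e^-\circ\chi_N$ on the lower side of $N$ and $f_0=e^+\circ\chi_N$ on the upper side.
Then $F$ has a homomorphism to $H$.
\end{lemma}

\begin{proof}
For a collar $(N,\rho)$, let $e^-=e_0,\ldots,e_L=e^+$ be the corresponding walk, and set $f(v)=e_{\rho(v)}(\chi_N(v))$ for every vertex $v\in N$.
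Set $f(v)=f_0(v)$ for all vertices outside the annuli.
A face contained in one of the annuli is sent to an edge by Lemma~\ref{lm:fold}.
Any other face is disjoint from the curves and has no active vertex, so $f$ agrees with $f_0$ on it.
\end{proof}

\subsection{Pairs of vertices of odd degree}

Let $\alpha$ be a simple arc that joins $p,q\in B$ and contains no other vertex.
Let $\Delta$ be an open disc that contains $\alpha$ and no other point of $B$, and suppose that $\Delta\setminus\alpha$ has a coloring $\chi$.
Continuing $\chi$ across $\alpha$ changes it by a permutation $\tau$ that is constant along $\alpha$.
This permutation is the monodromy around each of $p$ and $q$.
So, it is a transposition, and its fixed point is the color of both $p$ and $q$.
We call $p$, $q$ and the other vertices in $\Delta$ of this color \emph{central}.
Every face contained in $\Delta$ has exactly one central vertex.

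\begin{lemma}
\label{lm:disc}
In this setting, let $Q$ be a cycle of non-central vertices that bounds a closed disc $D\subseteq\Delta$ with $\alpha$ in its interior.
Suppose that every path with both ends on $Q$ that meets $\alpha$ has at least four edges.
Then there exist a flag $g$ of $\Km$ and a homomorphism from the faces in $D$ to $\Km$ that agrees with $g\circ\chi$ on $Q$.
\end{lemma}

\begin{proof}
By symmetry, we can assume that the central color is $3$.
Let $G$ be the graph formed by the edges in $D$ between non-central vertices.
It is connected, since a path through a central vertex can be rerouted along the link of this vertex.
For a walk $W$ in the graph $G$, let $|W|$ be its length and $\omega(W)$ its algebraic intersection number with $\alpha$.
We have $\chi(v)\in\{1,2\}$ for all vertices of $G$, and an edge $uv$ satisfies $\chi(u)=\chi(v)$ if and only if $\omega(uv)$ is odd.
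Hence, every walk $W$ from $u$ to $v$ satisfies
\begin{equation}
\chi(v)\equiv\chi(u)+|W|+\omega(W)\pmod 2.\label{eq:parity}
\end{equation}
For a cycle $W$, the number $\omega(W)$ is the difference of its winding numbers around $p$ and $q$.
So, $|\omega(W)|\le1$, and since a cycle has at least three edges, $|W|-3\omega(W)\ge0$.
It follows that we can define
\[\theta(v)=\min\bigl(\chi(z)+|W|-3\omega(W)\bigr),\]
where the minimum is over all walks $W$ in $G$ from a vertex $z$ of $Q$ to $v$, and that the minimum is attained by a path.

Let $uv$ be an edge of $G$.
Extending optimal walks by this edge, in either direction, gives
\[|\theta(v)-\theta(u)+3\omega(uv)|\le1.\]
By \eqref{eq:parity}, we have $\theta\equiv\chi\pmod 2$, and so the number inside the absolute value is odd.
It is therefore equal to $\pm1$, and $\theta$ modulo $3$ is a proper coloring of $G$.

We claim that $\theta=\chi$ on $Q$.
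The trivial walk shows that $\theta\le\chi$ on $Q$.
Let $W$ be a path with at least one edge, with both ends on $Q$ and with no other vertex on $Q$.
Either $W$ is an edge of $Q$, or it can be closed to a cycle along $Q$.
In both cases, $|\omega(W)|\le1$.
If $\omega(W)=1$, then $W$ meets $\alpha$ and $|W|\ge4$.
So, $|W|-3\omega(W)\ge1$ in all cases.
Every non-trivial path with both ends on $Q$ is a concatenation of such paths.
Since the values of $\chi$ on $Q$ differ by at most one, the claim follows.

Let $\Km$ have the edges $u_0u_1t$, $u_1u_2t$ and $u_2u_0t$.
Map the central vertices to $t$ and each vertex $v$ of $G$ to $u_{\theta(v)\bmod 3}$.
This is a homomorphism, and it agrees on $Q$ with $g\circ\chi$ for the flag $g=(u_1,u_2,t)$.
\end{proof}

\section{Main results}
\label{sec:main}

By Theorem~\ref{thm:palette} and Lemma~\ref{lm:reduced}, to prove that $\pu(F)\le d$ it is enough to find a homomorphism from $F$ to $H_\PP$ for every reduced palette $\PP$ with $\lambda(\PP)>d$.
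Note also that $\pi_1(S\setminus B)$ is finitely generated, so there are only finitely many possible monodromies for given $S$ and $B$.

For the first theorem, we need the following result of Robertson and Seymour~\cite{RobS88}, see also~\cite[Section 5.9]{MohT01}.
Here, a \emph{surface minor} of an embedded graph is obtained by deleting and contracting edges within the surface, and it is considered up to a homeomorphism of the surface.
The face-width of a triangulation is the length of its shortest non-contractible cycle.

\begin{theorem}[Robertson and Seymour~\cite{RobS88}]
\label{thm:minor}
For every graph $J$ embedded in a closed surface $S$ other than the sphere, there exists $w$ such that every graph embedded in $S$ with face-width at least $w$ contains $J$ as a surface minor.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
If the holonomy of $F$ is trivial, which is always the case on the sphere, then all of $S$ has a coloring.
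So, $F$ is $3$-partite and $\pu(F)=0$ by a theorem of Erd\H{o}s~\cite{Erd64}.
In the other cases, the lower bounds are given by Proposition~\ref{prop:lower}, and it remains to prove the upper bounds.

For every homomorphism $\pi_1(S)\to S_3$, fix a system of closed curves as in Lemma~\ref{lm:cut}, and replace each curve by $L+3$ disjoint parallel copies.
Put the finitely many systems in general position and let $J$ be an embedded graph that contains all their curves as cycles.
Let $w$ be given by Theorem~\ref{thm:minor}, and let $F$ be an Eulerian triangulation with face-width at least $w$.
After applying a homeomorphism of $S$ to $F$, each of the systems is isotopic to a system of disjoint cycles of $F$.
We keep only the system that corresponds to the monodromy $h$ of $F$.

Let $Z_{-1},Z_0,\ldots,Z_{L+1}$ be the parallel cycles of $F$ that replace one curve, listed from below.
Let $\gamma=Z_1$ and let $N$ be the open annulus between $Z_{-1}$ and $Z_{L+1}$.
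For a vertex $v\in N$, let $\rho(v)$ be the number of indices $i\in\{1,\ldots,L\}$ such that $v$ lies on or above $Z_i$.
Every face in $N$ lies between two consecutive cycles, so $(N,\rho)$ is a collar of $\gamma$.
The complement $R$ of the chosen curves $\gamma$ is connected and has a coloring $\chi$.

The core of each annulus $N$ is homotopic to a loop in $R$.
So, $N$ has a coloring $\chi_N$, and we choose it to agree with $\chi$ on the lower side.
On the upper side, we have $\chi=\sigma_N\circ\chi_N$ for some $\sigma_N\in S_3$.
Since $R$ is connected, $\sigma_N$ is, up to conjugation and inversion, the monodromy of a loop that crosses $\gamma$ once and meets no other curve.
In particular, $\sigma_N\in A_3$ if the holonomy of $F$ has order three.

Let $d=4/27$ if the holonomy has order three, and let $d=1/4$ otherwise.
Let $\PP$ be a reduced palette with $\lambda(\PP)>d$, fix a flag $e$ of $H_\PP$, and set $f_0=e\circ\chi$.
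By Theorem~\ref{thm:walks}, the flags $e^-=e$ and $e^+=e\circ\sigma_N$ are joined by a walk of length $L$.
Lemma~\ref{lm:glue} now yields a homomorphism from $F$ to $H_\PP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The holonomy of $F$ contains a transposition, so $\pu(F)\ge1/4$ by Proposition~\ref{prop:lower}.

For each possible monodromy, fix a system as in Lemma~\ref{lm:cut}.
Around each arc $\alpha$, choose closed discs $D_0$, $D_1$ and $D_2$ such that $\alpha$ lies in the interior of $D_0$ and each disc lies in the interior of the next one.
Choose also a simple closed curve $\gamma_\alpha$ that bounds an open disc $\Delta_\alpha\supset D_2$.
For each closed curve of the system and for each $\gamma_\alpha$, fix a closed annular neighborhood with coordinates $S^1\times[-3,3]$, whose core $S^1\times\{0\}$ is the curve.
We choose these sets so that the annuli are pairwise disjoint and avoid the discs $D_2$, and so that the sets belonging to different members of the system are disjoint.
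For $\gamma_\alpha$, the upper side is the one in $\Delta_\alpha$.

We claim that the following holds for all the systems if $\varepsilon$ is small enough.
\begin{itemize}
\item[(a)] Each of the closed curves has a collar whose annulus is the interior of its neighborhood.
\item[(b)] For each arc, every path of $F$ that meets $D_0$ and has both ends outside $D_1$ has at least four edges.
\item[(c)] For each arc, there is a non-contractible circle in the open annulus between $D_1$ and $D_2$ such that all faces at distance at most $2\varepsilon$ from it lie in this annulus.
\end{itemize}
The properties (b) and (c) are clear.
For (a), give a vertex with second coordinate $y$ the value $\rho=\lfloor L(y+1)/2\rfloor$, truncated to $\{0,\ldots,L\}$.
Only vertices with $|y|<1$ are active, and both conditions of a collar follow from uniform continuity.

Let $F$ be as in the statement, and take the system corresponding to its monodromy.
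Move each arc slightly inside its disc $D_0$, keeping its ends, so that it contains no other vertex.
Let $\chi$ be a coloring of the complement $R$ of the system.
For each arc $\alpha$, push the circle from (c) into the edges of $F$, and reroute it along the link of every central vertex that it visits.
The resulting closed walk is non-contractible in the annulus between $D_1$ and $D_2$, so it contains a non-contractible cycle $Q_\alpha$ of non-central vertices.
By (b), Lemma~\ref{lm:disc} applies to $Q_\alpha$.

Let $\PP$ be a reduced palette with $\lambda(\PP)>1/4$.
By Theorem~\ref{thm:broken}, the hypergraph $H_\PP$ contains a copy of $\Km$.
For each arc $\alpha$, Lemma~\ref{lm:disc} gives a flag $g_\alpha$ of this copy and a homomorphism $f_\alpha$ on the disc bounded by $Q_\alpha$ that agrees with $g_\alpha\circ\chi$ on $Q_\alpha$.
Fix a flag $e$ of $H_\PP$.
We define $f_0$ on the vertices that are not on any of the closed curves as follows:
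\begin{itemize}
\item $f_0=f_\alpha$ on the disc bounded by $Q_\alpha$,
\item $f_0=g_\alpha\circ\chi$ on the rest of $\Delta_\alpha$, and
\item $f_0=e\circ\chi$ outside all the discs $\Delta_\alpha$.
\end{itemize}
Every face disjoint from the closed curves is sent to an edge.
The annulus around $\gamma_\alpha$ is contained in $R$, so we can use the coloring $\chi$ and the flags $e^-=e$ and $e^+=g_\alpha$ for it.
For a closed curve of the system, we choose $\chi_N$ and $\sigma_N$ as in the previous proof, and we use $e^-=e$ and $e^+=e\circ\sigma_N$.
By Theorem~\ref{thm:walks}, any two flags of $H_\PP$ are joined by a walk of length $L$.
So, Lemma~\ref{lm:glue} yields a homomorphism from $F$ to $H_\PP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ears}]
The first inequality holds since $F$ is a subhypergraph of $F'$.
Let $\PP$ be a reduced palette with $\lambda(\PP)>\max\{\pu(F),1/4\}$.
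Then $F$ is $\PP$-colorable, so we can regard it as a subhypergraph of $H_\PP$.
The ears have no new vertices in common, and it is enough to map each of them separately.

Consider an ear $x_1,\ldots,x_{m+2}$ with $m\ge2L$.
Define $\chi(x_i)\in[3]$ by $\chi(x_i)\equiv i\pmod 3$, and set $\rho(x_i)=\min\{L,\lfloor(i-1)/2\rfloor\}$.
Here, we treat the $m+2$ vertices of the path as distinct.
Note that $\rho(x_1)=\rho(x_2)=0$ and $\rho(x_{m+1})=\rho(x_{m+2})=L$.
Every color of $\PP$ appears in a triple, so every pair of vertices of $H_\PP$ is contained in an edge.
Hence, there are flags $e_0$ and $e_L$ such that $e_0(\chi(x_i))=x_i$ for $i\in\{1,2\}$ and $e_L(\chi(x_i))=x_i$ for $i\in\{m+1,m+2\}$.
By Theorem~\ref{thm:walks}, they are joined by a walk of length $L$.
Lemma~\ref{lm:fold} gives a homomorphism from the ear to $H_\PP$ that fixes $x_1$, $x_2$, $x_{m+1}$ and $x_{m+2}$.
\end{proof}

\end{document}
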